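\documentclass[11pt]{article}

\usepackage[top=1in, left=1.2in, bottom=1in, right=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{}[theorem]

\title{Graphs with odd girth $2\ell+1\geq7$ and without longer even holes are $3$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For an integer $\ell\geq2$, let $\mathcal{H}_\ell$ be the family of graphs of girth $2\ell$ in which every even hole has length $2\ell$. Wu, Xu and Xu conjectured that all these graphs are $3$-colorable. This was proved by Chen for $\ell\geq5$ and by Wang and Wu for $\ell=4$. We settle the case $\ell=3$, and we show that for every $\ell\geq3$ it is enough to bound the odd girth: a graph with no odd cycle shorter than $2\ell+1$ and no even hole longer than $2\ell$ is $3$-colorable. For $\ell\geq4$ it even has a homomorphism to the cycle of length $2\ell-5$. It follows that the conjecture holds for every graph without a hole of length five.
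\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have no loops or parallel edges. A {\em homomorphism} from $G$ to $G'$ is a map from $V(G)$ to $V(G')$ that sends edges to edges. We write $C_k$ for the cycle of length $k$, so $G$ is {\em $3$-colorable} exactly when it has a homomorphism to $C_3$. The {\em girth} and the {\em odd girth} of a graph are the lengths of a shortest cycle and of a shortest odd cycle. An induced cycle with at least four vertices is a {\em hole}, and it is {\em odd} or {\em even} according to its length.

Wu, Xu and Xu \cite{WXX} asked for a $3$-coloring of every graph that has girth $2\ell+1\geq5$ and no longer odd hole. Such a coloring was found by Chudnovsky and Seymour \cite{CS} for $\ell=2$, by Wu, Xu and Xu \cite{WXX7} for $\ell=3$, and by Wang and Wu \cite{WW9} for $\ell=4$. Chen \cite{Codd} dealt with all $\ell\geq5$, building on the study of odd $K_4$-subdivisions by Chen and Zhou \cite{CZ}. The corresponding problem for even holes has remained open. Let $\mathcal{H}_\ell$ be the family of graphs that have girth $2\ell$ and no even hole longer than $2\ell$.

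\begin{conjecture}[Wu, Xu and Xu; see \cite{Ceven}, Conjecture 1.2]\label{conj}
For each integer $\ell\geq2$, every graph in $\mathcal{H}_\ell$ is $3$-colorable.
\end{conjecture}

Chen \cite{Ceven} proved Conjecture \ref{conj} for $\ell\geq5$, and Wang and Wu \cite{WW8} recently proved it for $\ell=4$. Both proofs find a vertex of degree two or a clique cut. For $\ell=2$, Lagoutte \cite{Lag} showed that the chromatic number is bounded.

Let $\mathcal{F}_\ell$ be the family of graphs that have no odd cycle shorter than $2\ell+1$ and no even hole longer than $2\ell$. This family contains $\mathcal{H}_\ell$. It also allows even holes of all the lengths $4,6,\ldots,2\ell$ at once, and it contains all complete bipartite graphs, so we cannot expect vertices of small degree or clique cuts. Our main result is the following.

\begin{theorem}\label{main}
For each integer $\ell\geq3$, every graph in $\mathcal{F}_\ell$ is $3$-colorable. When $\ell\geq4$, every graph in $\mathcal{F}_\ell$ has a homomorphism to $C_{2\ell-5}$.
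\end{theorem}

A graph in $\mathcal{H}_2$ with no hole of length five belongs to $\mathcal{F}_3$. Hence we obtain

\begin{corollary}\label{cor}
Conjecture \ref{conj} holds for all $\ell\geq3$. It holds for $\ell=2$ for graphs with no hole of length five.
\end{corollary}

We do not settle the case $\ell=2$ for graphs that have a hole of length five. The length $2\ell-5$ in Theorem \ref{main} is best possible up to an additive constant. To see this, join the opposite vertices of $C_{4\ell}$. The resulting M\"obius ladder has odd girth $2\ell+1$, and its even holes have length four. Any two of its vertices lie on a common cycle of length $2\ell+1$, so it has no homomorphism to $C_{2\ell+1}$.

The structural part of our proof follows the method of Chen and Zhou \cite{CZ}, which is related to the analysis of jumps in \cite{CS}. One fixes a shortest odd hole, compares the two holes formed by a chordal path, and uses the resulting restrictions on length and parity to control direct connections and $K_4$-subdivisions. In \cite{CZ} these restrictions produce a small cut. Here they show that each component away from the hole misses part of the hole. This lets us construct inductively a weighting of the edges that measures how often a cycle winds around odd holes. We pass from the weighting to a coloring by an argument of Minty \cite{Minty}.

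\section{Preliminaries}

For a walk $W$, let $|W|$ be its length and $W^{-1}$ its reverse. If $W'$ starts where $W$ ends, their concatenation is $WW'$. The set of internal vertices of a path $P$ is $P^*$. For a subgraph $H$ of $G$, let $N(H)$ consist of the vertices outside $H$ that are adjacent to a vertex of $H$, and let $N[H]:=V(H)\cup N(H)$. Every closed walk splits into cycles and closed walks of length two. In particular, an odd closed walk in a graph of $\mathcal{F}_\ell$ has length at least $2\ell+1$.

A {\em weighting} of $G$ is a real function $\phi$ on the ordered pairs of adjacent vertices such that $\phi(y,x)=-\phi(x,y)$. The {\em value} $\phi(W)$ of a walk $W$ is the sum of $\phi$ over its consecutive pairs of vertices. To {\em shift} $\phi$ is to replace $\phi(x,y)$ by $\phi(x,y)+f(y)-f(x)$ for some real function $f$ on $V(G)$. Shifting does not change the value of any closed walk, and by shifting we can prescribe $\phi$ on the edges of any tree in $G$.

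A cycle $C$ is {\em $\lambda$-good} for $\phi$ if $\phi(C)$ is an integer with the same parity as $|C|$ and
$$\lambda|\phi(C)|\leq |C|-4.$$
The weighting $\phi$ is {\em $\lambda$-good} if every cycle is. The first lemma is a form of Minty's argument \cite{Minty}.

\begin{lemma}\label{minty}
Let $\lambda\geq3$ be an odd integer. A graph with a $\lambda$-good weighting has a homomorphism to $C_\lambda$.
\end{lemma}
\begin{proof}
We may assume that the graph is connected. Shift the weighting $\phi$ so that it is $\pm1$ on a spanning tree. By the parity condition, $\phi$ is then an odd integer on every edge. Give the step from $x$ to an adjacent vertex $y$ the cost $1+\lambda\phi(x,y)$, which is an even integer. No closed walk has negative cost. Fix a vertex $r$, and let $f(x)$ be the least cost of a walk from $r$ to $x$. For each edge $xy$, the integer $f(y)-f(x)-\lambda\phi(x,y)$ is odd and lies between $-1$ and $1$. Hence $f(y)-f(x)\equiv\pm1\pmod\lambda$, as required.
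\end{proof}

For $\ell\geq3$, set $\lambda_\ell:=\max\{3,2\ell-5\}$.

\begin{lemma}\label{short}
Let $\ell\geq3$, let $\phi$ be a weighting of a graph $G\in\mathcal{F}_\ell$, and let $Z$ be a closed walk. Assume that every cycle of length at most $|Z|$ is $\lambda_\ell$-good. Then $\phi(Z)$ is an integer with the same parity as $|Z|$, and the following hold.
\begin{itemize}
\item[(1)] If $|Z|$ is even and $|Z|<4\ell$, then $\phi(Z)=0$.
\item[(2)] If $|Z|$ is even and $\phi(Z)\neq0$, then $\lambda_\ell|\phi(Z)|\leq|Z|-6$.
\item[(3)] If $|Z|$ is odd and $|Z|\leq4\ell-5$, then $\phi(Z)=\pm1$.
\end{itemize}
\end{lemma}
\begin{proof}
Split $Z$ into cycles and closed walks of length two. The latter have value $0$, so the statement on parity follows.

A $\lambda_\ell$-good even hole has value $0$, because its value is even and $2\ell-4<2\lambda_\ell$. A chord of an even cycle shorter than $4\ell$ divides it into two shorter even cycles, since two odd cycles have total length at least $4\ell+2$. So, by induction, every even cycle that is shorter than $4\ell$ and has length at most $|Z|$ has value $0$. Under the assumption of (1), no part of $Z$ is an odd cycle, as otherwise two parts would be. This proves (1).

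For (2), suppose first that $Z$ is a cycle. By (1) it is not a hole, so a chord divides it into two cycles of total length $|Z|+2$. Adding their inequalities gives (2). If $Z$ is not a cycle, then it has at least two parts, one of which is a cycle, and adding over the parts again gives (2).

For (3), some part of $Z$ is a cycle, so $\lambda_\ell|\phi(Z)|\leq|Z|-4\leq4\ell-9<3\lambda_\ell$. Since $\phi(Z)$ is odd, it equals $\pm1$.
\end{proof}

For the rest of this section, let $\ell\geq3$ and $n:=2\ell+1$, and let $G\in\mathcal{F}_\ell$ have a cycle $H=h_0h_1\cdots h_{n-1}h_0$. Subscripts are taken modulo $n$. As a shortest odd cycle, $H$ is a hole. Any two neighbours in $H$ of a vertex $x\in N(H)$ are at distance two on $H$, for otherwise there is a shorter odd cycle. Since $n\geq7$, it follows that $x$ is of one of two kinds:
\begin{itemize}
\item $x$ is a {\em single at $i$}, meaning that its only neighbour in $H$ is $h_i$; or
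\item $x$ is a {\em clone at $i$}, meaning that its neighbours in $H$ are $h_{i-1}$ and $h_{i+1}$.
\end{itemize}
In both cases the {\em position} of $x$ is $p(x):=i$. We also set $p(h_i):=i$. For $x\in N[H]$, let $\eta(x):=1$ if $x$ is a single and $\eta(x):=0$ otherwise. For $x,y\in N[H]$, let $\delta(x,y)$ be the integer in $[-\ell,\ell]$ that is congruent to $p(y)-p(x)$ modulo $n$. The {\em displacement} of a walk in $G[N[H]]$ is the sum of $\delta$ over its consecutive pairs of vertices.

Let $x,y\in N[H]$, and let $d$ be an integer with $d\equiv p(y)-p(x)\pmod n$. We define a walk $R(x,y,d)$ from $x$ to $y$, called a {\em route}, which has displacement $d$ and has all its internal vertices in $H$.
\begin{itemize}
\item[(R1)] If $|d|\geq2$, the route follows $H$ in the direction given by the sign of $d$, and it has length $|d|+\eta(x)+\eta(y)$. It is an induced path when $|d|\leq n-2$ and $x,y$ are non-adjacent vertices of $N(H)$.
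\item[(R2)] If $|d|\leq1$, the route is a shortest walk with displacement $d$ and with internal vertices in $H$. Its length is at most three, and is $|d|+\eta(x)+\eta(y)$ or two more than this, except that it is trivial when $x=y$. For distinct $x,y\in N(H)$ it is a path of length two or three, which can be chosen to avoid any given vertex $h_j$, provided that neither $x$ nor $y$ is a single at $j$.
\end{itemize}
For the last assertion, note that the route between two singles, or between a single and a clone at an adjacent position, uses only neighbours of singles. For a clone $x$ and a single $y$ at $i$ we may use either of $xh_{i\pm1}h_iy$. For two clones at $i$ we may use either of $xh_{i\pm1}y$. For clones $x$ at $i$ and $y$ at $i+1$ we may use $xh_{i-1}h_iy$ or $xh_{i+1}h_{i+2}y$.

Set $R(x,y):=R(x,y,\delta(x,y))$. A walk $W$ of $G$ from $x\in N[H]$ to $y\in N[H]$ is {\em straight} if
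$$|W|\equiv\delta(x,y)+\eta(x)+\eta(y)\pmod 2,$$
that is, if $|W|$ and $|R(x,y)|$ have the same parity. A {\em piece} is a component of $G-N[H]$. For a piece $K$ we have $N(K)\subseteq N(H)$. A {\em link} of $K$ is an induced path of length at least two with ends in $N(K)$ and internal vertices in $K$. Any two non-adjacent vertices of $N(K)$ are joined by a link.

The next lemma plays the role of the lemma on chordal paths in \cite{CZ}.

\begin{lemma}\label{link}
Let $W$ be an edge of $G[N[H]]$ or a link, with ends $x,y$.
\begin{itemize}
\item[(1)] If $W$ is an edge, or if $|\delta(x,y)|\geq2$, then $W$ is straight.
\item[(2)] If $W$ is straight, then $|W|+|R(x,y)|\leq2\ell$.
\item[(3)] If $W$ is an edge joining two singles and $|\delta(x,y)|\geq2$, then $|\delta(x,y)|=3$.
\end{itemize}
\end{lemma}
\begin{proof}
If $W$ is an edge, then $W$ and $R(x,y)$ form a closed walk of length at most $\ell+3\leq2\ell$, which must be even. This gives (1) and (2) for edges. In (3), it follows that $|\delta(x,y)|$ is odd. The edge and the route the other way around $H$ form an odd closed walk of length $n-|\delta(x,y)|+3$, so $|\delta(x,y)|\leq3$.

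Now let $W$ be a link. No vertex of $W^*$ has a neighbour in $H$, and $G$ has no triangle, so $W\cup R(x,y)$ is a hole. This gives (2). If $|\delta(x,y)|\geq2$, then by (R1) the route the other way around $H$ also forms a hole with $W$. This hole is longer than the first, by the odd number $n-2|\delta(x,y)|$. Every even hole of $G$ is shorter than every odd hole, so $W\cup R(x,y)$ is the even one. Hence $W$ is straight.
\end{proof}

\begin{lemma}\label{wind}
Let $Z=W_1\cdots W_t$ be a closed walk, where $W_i$ is a straight walk of positive length from $x_{i-1}$ to $x_i$. Define the integer $k$ by $\sum_{i=1}^t\delta(x_{i-1},x_i)=kn$. Then $|Z|\equiv k\pmod2$ and $|Z|\geq(n-4)|k|$. When $n=7$, we have $|Z|\geq4|k|$.
\end{lemma}
\begin{proof}
Adding the congruences for $W_1,\ldots,W_t$ gives $|Z|\equiv k\pmod 2$. For the bounds we may assume that $k\geq1$. A {\em segment} is a walk $S=W_{i+1}\cdots W_j$ with $i<j$, and its {\em advance} is $\Delta:=\sum_{r=i+1}^j\delta(x_{r-1},x_r)$. If $\Delta\leq n$, then $S$ followed by $R(x_j,x_i,n-\Delta)$ is an odd closed walk, and this route has length at most $\max\{n-\Delta+2,3\}$. Therefore
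$$|S|\geq\min\{\Delta-2,\ n-3\}. \eqno{(2.1)}$$

Cut $Z$ into segments greedily, ending each segment just before its advance would first exceed $n$. Since $|\delta|\leq\ell$, every segment but the last has $\ell+2\leq\Delta\leq n$, and the last has $\Delta\leq n$. Set $\rho:=4/7$ if $n=7$, and $\rho:=(n-4)/n$ otherwise.

By (2.1), every segment but the last has length at least $\rho\Delta$. Indeed, for $n\geq9$ this holds because $\Delta>n/2$, and for $n=7$ the advances $5,6,7$ give lengths at least $3,4,4$. The last segment has length at least $\rho(\Delta-3)+1$. This is clear if $\Delta\leq3$, and otherwise it follows from (2.1), using $(1-\rho)(n-3)\geq1$ when $\Delta=n$. Hence
$$|Z|\geq\rho(kn-3)+1.$$
For $n=7$ this says that $|Z|\geq4k-5/7$, so $|Z|\geq4k$. For $n\geq9$ it gives $|Z|>(n-4)k-2$, and then $|Z|\geq(n-4)k$ by parity.
\end{proof}

The last lemma of this section makes induction possible. Its proof excludes a $K_4$-subdivision formed by $H$ and a tree with three leaves, together with the degenerate forms of such a subdivision.

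\begin{lemma}\label{free edge}
For each piece $K$, there is an index $i$ such that $N(K)$ contains no single at $i$ and no single at $i+1$.
\end{lemma}
\begin{proof}
Suppose not. Then $N(K)$ contains singles at $i-1$ and $i+1$ for some $i$, say for $i=0$. It also contains a single at $\ell$ or $\ell+1$, and by reflecting $H$ we may assume the latter. Let $x,y,z\in N(K)$ be singles at $-1,1,\ell+1$, respectively. Then
$$\delta(x,y)=2,\qquad \delta(y,z)=\ell,\qquad \delta(z,x)=\ell-1,$$
and these numbers add up to $n$. Each two of $x,y,z$ are joined by an edge or a link of $K$. By Lemma \ref{link}, every such path is straight and has length at most $2\ell-2-|\delta|\leq2\ell-4$, where $\delta$ is the number for its ends. So by Lemma \ref{wind},
$$\text{any three such paths, one for each pair, have odd total length.} \eqno{(2.2)}$$
The three upper bounds on the lengths add up to $4\ell-7$. If two of $x,y,z$ are adjacent, then by Lemma \ref{link} (3) we may replace a bound $2\ell-5$ by $1$. This gives an odd closed walk of length at most $2\ell-1$, which is impossible. So $x,y,z$ are pairwise non-adjacent.

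Call $(W,P)$ a {\em tripod} if the following hold:
\begin{itemize}
\item $W$ is a link of $K$ between two of $x,y,z$;
\item $P$ is an induced path, possibly of length zero, which starts at the third vertex and has all its other vertices in $V(K)-V(W)$; and
\item the last vertex $t$ of $P$ is the only vertex of $P$ with a neighbour in $W$, and all its neighbours in $W$ lie in $W^*$.
\end{itemize}
Suppose that $(W,P)$ is a tripod. Let $t_1,t_2$ be the first and last neighbours of $t$ on $W$. The subpath of $W$ between them has even length, for otherwise it forms with $t$ an odd cycle shorter than $n$. Following $P$ and then $W$ from $t_1$ back to its first end, or from $t_2$ on to its last end, gives two further links. These two links and $W$ have even total length, contrary to (2.2). So there is no tripod. In particular,
$$\text{no link of $K$ between two of $x,y,z$ contains a neighbour of the third.} \eqno{(2.3)}$$

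Let $W$ be a link of $K$ from $x$ to $y$. Let $P$ be a shortest path that starts at $z$, has its other vertices in $K$, and ends at a vertex $t$ with a neighbour in $W^*$. Since $(W,P)$ is not a tripod, at least one of $x,y$ has a neighbour in $P$. If both do, take the shortest initial subpath of $P$ that contains neighbours of both. It extends to a link from $z$ to one of $x,y$ that contains a neighbour of the other. If only one does, say $x$, then $P$ followed by the part of $W$ from the last neighbour of $t$ to $y$ is a link containing a neighbour of $x$. Both cases contradict (2.3).
\end{proof}

\section{Proof of Theorem \ref{main}}

Every odd cycle is $3$-colorable. So by Lemma \ref{minty}, Theorem \ref{main} is a consequence of the following statement.

\begin{theorem}\label{weighting}
For each integer $\ell\geq3$, every graph in $\mathcal{F}_\ell$ has a $\lambda_\ell$-good weighting.
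\end{theorem}
\begin{proof}
Suppose not, and choose $\ell\geq3$ and a counterexample $G\in\mathcal{F}_\ell$ with $|V(G)|$ as small as possible. The zero weighting shows that $G$ is not bipartite. If $G$ has odd girth $2\ell'+1$, then $G\in\mathcal{F}_{\ell'}$ and $\lambda_{\ell'}\geq\lambda_\ell$, so $G$ is also a counterexample for $\ell'$. Hence we may assume that $G$ has a cycle $H$ of length $n:=2\ell+1$. We use the notation of Section 2, set $\lambda:=\lambda_\ell$, and write {\em good} for $\lambda$-good.

An edge of $G[N[H]]$ or a link, traversed from $x$ to $y$, is {\em correct} for a weighting if its value is $\delta(x,y)/n$. If every edge of a walk is correct, then the value of the walk is its displacement divided by $n$.

\begin{claim}\label{piece}
For each piece $K$, there is a vertex $v\in V(H)$ that is adjacent to no single in $N(K)$ and has the following property. The graph $G_K:=G[N[K]\cup V(H)]-v$ has a good weighting for which all edges of $G_K$ with both ends in $N[H]$, and all straight links of $K$, are correct.
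\end{claim}
\begin{proof}[Subproof.]
A cyclic change of the subscripts of $H$ does not affect $\delta$. So by Lemma \ref{free edge} we may assume that one of the following holds.
\begin{itemize}
\item[(A)] $N(K)$ contains no single at $0$, and it contains a clone $v'$ at $0$.
\item[(B)] No vertex of $N(K)$ has position $0$ or $1$.
\end{itemize}
Set $v:=h_0$. By the minimality of $G$, the graph $G_K$ has a good weighting $\psi$. Let $G_0$ be the subgraph of $G_K$ formed by the edges with at least one end in $V(H)-\{v\}$.

A {\em connection} is an edge of $G[N(K)]$ or a straight link of $K$. A connection from $x$ to $y$ is {\em crossing} if $|\delta(x,y)|\geq2$ and $R(x,y)$ contains $v$. In case (B), we traverse each crossing connection so that $x$ has position $-a$ and $y$ has position $b$, where
$$a\geq1,\qquad b\geq2,\qquad \delta(x,y)=a+b. \eqno{(3.1)}$$

First we choose the sign of $\psi$. In case (A), let $Z_0:=v'h_1h_2\cdots h_{n-1}v'$. In case (B), if there is a crossing connection, fix one, say $W_0$, with data $x_0,y_0,a_0,b_0$ as in (3.1), and let
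$$Z_0:=W_0R(y_0,x_0,n-a_0-b_0).$$
In both cases $Z_0$ is an odd closed walk in $G_K$. In case (A) its length is $n\leq4\ell-5$. In case (B), by Lemma \ref{link} (2), its length is at most $2\ell+n-2(a_0+b_0)\leq4\ell-5$. So $\psi(Z_0)=\pm1$ by Lemma \ref{short} (3). Replacing $\psi$ by $-\psi$ if necessary, we may assume that $\psi(Z_0)=1$ whenever $Z_0$ is defined.

Let $T$ be a spanning tree of $G_0$ that consists of the path $H-v$ and one edge at each vertex of $N(K)$. Shift $\psi$ so that all edges of $T$ are correct. Every other edge of $G_0$ is incident with a clone. If this clone is not at $0$, then the edge forms with $T$ a $4$-cycle, whose value and displacement are both $0$, so the edge is correct. Clones at $0$ occur only in case (A). There the second edge at $v'$ is correct because $\psi(Z_0)=1$, and the second edge at any other clone $s$ at $0$ is correct because the $4$-cycle $sh_1v'h_{n-1}s$ has value $0$. Thus all edges of $G_0$ are correct.

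It remains to show that each connection $W$, say from $x$ to $y$, is correct. If $W$ is not crossing, then $R(x,y)$ can be chosen in $G_0$, by (R2) when $|\delta(x,y)|\leq1$. By Lemma \ref{link}, $W$ and this route form an even closed walk of length at most $2\ell$. Its value is $0$ by Lemma \ref{short} (1), so $W$ is correct. Hence we may assume that $W$ is crossing.

Assume that (A) holds. Each of the two neighbours of $v$ on $R(x,y)$ is either $h_{\pm1}$ or a clone $s$ at $\pm1$. Replace each edge $h_{\pm1}v$ of the route by $h_{\pm1}v'$, and each edge $sv$ by the walk $sh_{\pm2}h_{\pm1}v'$. This gives a walk in $G_0$ from $x$ to $y$ with displacement $\delta(x,y)$, which is longer than $R(x,y)$ by $0$, $2$ or $4$. With $W$ it forms an even closed walk of length at most $2\ell+4<4\ell$. So $W$ is correct by Lemma \ref{short} (1).

Assume that (B) holds, and let $a,b$ be as in (3.1). Since $\psi(Z_0)=1$ and the route in $Z_0$ lies in $G_0$, the connection $W_0$ is correct. The routes $R(y,y_0)$ and $R(x_0,x)$ have displacements $b_0-b$ and $a_0-a$, and can be chosen in $G_0$. Consider the closed walk
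$$Z_1:=W\,R(y,y_0)\,W_0^{-1}R(x_0,x).$$
Its four parts are straight, and the values of $\delta$ on their ends add up to $0$. So $|Z_1|$ is even. By Lemma \ref{link} (2) and (R1), we have
$$|W|\leq2\ell-(a+b)-\eta(x)-\eta(y),$$
and similarly for $W_0$. By (R1) and (R2), we have
$$|R(y,y_0)|\leq|b-b_0|+\eta(y)+\eta(y_0)+2,$$
and similarly for $R(x_0,x)$. Adding these four bounds and using (3.1) gives
$$|Z_1|\leq4\ell+4-2\min\{a,a_0\}-2\min\{b,b_0\}\leq4\ell-2.$$
Hence $\psi(Z_1)=0$ by Lemma \ref{short} (1), and so $\psi(W)=(a+b)/n$. This proves \ref{piece}.
\end{proof}

We now define a weighting $\phi$ of $G$. For each edge $xy$ of $G[N[H]]$, set $\phi(x,y):=\delta(x,y)/n$. On the edges with an end in a piece $K$, let $\phi$ agree with the weighting given by \ref{piece}. Then $\phi$ agrees with that weighting on all of $G_K$. So every cycle contained in some $G_K$ is good, and every straight link is correct. As $G$ is a counterexample, some cycle is not good for $\phi$. Let $Z$ be a shortest one.

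\begin{claim}\label{hole}
$Z$ is a hole, and it is a concatenation of edges of $G[N[H]]$ and links.
\end{claim}
\begin{proof}[Subproof.]
A chord would divide $Z$ into two shorter, and hence good, cycles of total length $|Z|+2$. Adding their values shows that $Z$ would then be good. So $Z$ is a hole. Since $Z$ lies in no $G_K$, it meets $N[H]$. Each component of $Z-N[H]$ is a path in some piece $K$, and it is joined on $Z$ to a vertex of $N(K)$ at each end. If these two vertices were equal or adjacent, then the hole $Z$ would lie in $G_K$. So they are distinct and non-adjacent, and together with the path they form a link.
\end{proof}

\begin{claim}\label{straight}
Every link in $Z$ is straight.
\end{claim}
\begin{proof}[Subproof.]
Suppose that $Z=WW'$, where $W$ is a link of a piece $K$ from $x$ to $y$ that is not straight. By Lemma \ref{link} (1), $|\delta(x,y)|\leq1$. By (R2) and the choice of $v$ in \ref{piece}, we may choose $R:=R(x,y)$ to be a path of length two or three in $G_K$. Then $C:=WR^{-1}$ is an odd cycle of $G_K$. So $C$ is good, and $|W|\geq n-3>|R|$. The closed walk $Z':=RW'$ is therefore shorter than $Z$, and Lemma \ref{short} applies to it. We have
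$$\phi(Z)=\phi(C)+\phi(Z')\quad\text{and}\quad |Z|=|C|+|Z'|-2|R|. \eqno{(3.2)}$$
In particular, $\phi(Z)$ is an integer with the same parity as $|Z|$.

If $|Z'|$ is odd, then by (3.2) $Z$ is an even hole of length at least $2n-6>2\ell$, which is impossible. So $|Z'|$ is even. We claim that
$$\lambda|\phi(Z')|\leq|Z'|-2|R|.$$
When $\phi(Z')\neq0$, this follows from Lemma \ref{short} (2), as $|R|\leq3$. When $\phi(Z')=0$, it says that $|W'|\geq|R|$. This holds because $|W'|\geq2$ and $|W'|$ has the same parity as $|R|\leq3$. Now (3.2) gives
$$\lambda|\phi(Z)|\leq(|C|-4)+(|Z'|-2|R|)=|Z|-4.$$
So $Z$ is good, a contradiction.
\end{proof}

By \ref{hole}, \ref{straight} and Lemma \ref{link} (1), $Z$ is a concatenation of straight edges and links, all of which are correct. Hence $\phi(Z)$ is the integer $k$ of Lemma \ref{wind}, and $k\equiv|Z|\pmod2$. To reach a contradiction, it suffices to show that $|Z|\geq\lambda|k|+4$.

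This is clear if $k=0$. If $|k|=1$, then $Z$ is odd, so $|Z|\geq n\geq\lambda+4$. Assume that $|k|\geq2$. When $\ell\geq4$, we have $\lambda=n-6$, and Lemma \ref{wind} gives $|Z|\geq(\lambda+2)|k|\geq\lambda|k|+4$. When $\ell=3$, Lemma \ref{wind} gives $|Z|\geq4|k|\geq8$, so the hole $Z$ is odd. Then $|k|\geq3$ and $|Z|\geq4|k|+1\geq3|k|+4$. In every case $Z$ is good, contrary to its choice. This completes the proof of Theorem \ref{weighting}.
\end{proof}

\end{document}
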